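\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of strong local nondeterminism for\\
stochastic time-fractional slow and fast diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
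Chen, Lee and Xia proved a solvability criterion, variance bounds for increments,
and strong local nondeterminism for linear time-fractional equations of order
$\beta\in(0,2]$ with additive Gaussian noise. We derive all three from one
comparison: on a compact interval of positive times, every linear combination of
values of the solution has, up to constants, the variance of the same combination
for a stationary field with an elementary spectral density. The comparison follows
from exponential damping and causality, and needs no asymptotic expansion of a
special function. It yields two-sided strong local nondeterminism in time for
every $\beta$, as those authors conjectured. It also shows that their solvability
condition is always necessary, and it corrects their upper bounds for increments
in two exceptional regimes.

\bigskip\noindent\textit{Keywords.} Stochastic time-fractional diffusion equations;
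strong local nondeterminism; Dalang-type condition; spectral density; causality.

\medskip\noindent\textit{2020 Mathematics Subject Classifications.}
Primary 60G17, 60H15; Secondary 60G15, 60G22.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the \textit{stochastic partial differential equation} (SPDE)
\begin{equation}\label{E:fde}
  \Big(\partial_t^\beta+\frac{\nu}{2}(-\Delta)^{\alpha/2}\Big)u(t,x)
  =I_t^\gamma\big[\dot W(t,x)\big],\qquad t>0,\ x\in\R^d,
\end{equation}
with vanishing initial data. Here $\partial_t^\beta$ is the \textit{Caputo
derivative}, $\dot W$ is a centered Gaussian noise, and
$I_t^\gamma F(t)=\Gamma(\gamma)^{-1}\int_0^t(t-s)^{\gamma-1}F(s)\ud s$ is the
\textit{Riemann--Liouville integral}, with $I_t^0$ the identity.

We say that a Gaussian field $X$ has \textit{strong local nondeterminism} (SLND)
with exponent $\theta$ on a bounded set if
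\[
  \Var\big(X(z)\,\big|\,X(z_1),\dots,X(z_n)\big)\ge C\min_{1\le j\le n}|z-z_j|^{2\theta}
\]
for all points of that set, with $C>0$ independent of $n$. For a process indexed by
time, this is the \textit{two-sided} property. The \textit{one-sided} property
allows only conditioning times in the past. These notions grew out of the work of
Berman~\cite{Berman}, Pitt~\cite{Pitt}, and Cuzick and DuPreez~\cite{CD}; see
Xiao~\cite{Xiao} for their applications to sample paths.

Our purpose is to give a short proof of the SLND theorem of Chen, Lee and
Xia~\cite{CLX} for~\eqref{E:fde}, together with the two theorems on solvability and
increments that accompany it.

\subsection{Motivation}

The proofs in~\cite{CLX} work with the fundamental solution, whose behavior depends
strongly on $\beta$ and $\gamma$. They use four separate arguments for SLND in time
and three for SLND in space. Together with the variance bounds, these rely on
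expansions of Fox $H$-functions and Mittag-Leffler functions and on many estimates
for oscillatory integrals.

The symbol of the equation is much simpler than its fundamental solution. After a
Laplace transform in time and a Fourier transform in space, it is
\begin{equation}\label{E:symbol}
  P_\lambda(p)\coloneqq p^\gamma(p^\beta+\lambda),\qquad
  \lambda=\lambda(\xi)\coloneqq\frac{\nu}{2}|\xi|^\alpha,\qquad
  \operatorname{Re}p>0,
\end{equation}
with principal branches. Two things prevent one from reading the covariance of $u$
off this formula. The symbol may vanish on the imaginary axis, and the noise is
switched on abruptly at time zero. We remove the first obstacle by multiplying by
$e^{-t}$, which costs only a constant on a bounded time interval. We remove the
second by causality: the operator with symbol $P_\lambda$ is nonlocal, but it
spreads supports in one direction only. What remains is calculus with power
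functions.

\subsection{The centered Gaussian noise}

We use the setting of~\cite{CLX}. The noise is given by an isonormal Gaussian
process $W$ with
\begin{equation}\label{E:noise}
  \E\big[W(\phi)^2\big]=\|\phi\|_{\calH}^2\coloneqq
  \int_{\R}\int_{\R^d}|\mathcal F\phi(\tau,\xi)|^2\,|\tau|^{1-2H}|\xi|^{\ell-d}
  \ud\xi\ud\tau,
\end{equation}
where $\mathcal F\phi(\tau,\xi)=\iint e^{-i(\tau s+\xi\cdot y)}\phi(s,y)\ud y\ud s$.
The case $H=1/2$, $\ell=d$ is space-time white noise, up to a constant. A hat
denotes the Fourier transform in one group of variables, with the same
normalization.

\subsection{Main results}

Let $G$ be the fundamental solution of~\eqref{E:fde}; see~\eqref{E:g}. The
\textit{mild solution} is
\[
  u(t,x)=W(\phi_{t,x}),\qquad \phi_{t,x}(s,y)\coloneqq G(t-s,x-y)\one_{[0,t]}(s).
\]
As in~\cite[Section~4]{CLX}, a \textit{random field solution} is said to exist if
the integral $\|\phi_{t,x}\|_{\calH}^2$ in~\eqref{E:noise} is finite for all $t>0$
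and $x\in\R^d$. The following assumption is in force everywhere.

\begin{hypothesis}\label{H:para}
  $\alpha>0$, $\beta\in(0,2]$, $\gamma\ge0$, $\nu>0$, $H\in(0,1)$, and
  $\ell\in(0,2d)$.
\end{hypothesis}

Fix $0<S<T<\infty$ and $M>0$. The constants implicit in $\lesssim$, $\gtrsim$ and
$\asymp$ depend only on $S,T,M,d$ and the parameters in Hypothesis~\ref{H:para},
unless stated otherwise. Write $\jb{z}=1+|z|$ and $L(y)=\log(e+y)$, and define
\[
  \rho\coloneqq
  \begin{dcases}
    \beta+\gamma+H-1-\frac{\ell\beta}{2\alpha}, & \beta<2,\\
    \gamma+H+\frac12-\frac{\ell}{\alpha},       & \beta=2,
  \end{dcases}
  \qquad
  \tilde\rho\coloneqq\min\Big\{\frac{\alpha\rho}{\beta},\ \alpha-\frac{\ell}{2}\Big\}.
\]
Set $\varepsilon=1$ if $\beta<2$ and $\gamma+H=1$, and $\varepsilon=0$ otherwise.

\begin{theorem}[Sharp well-posedness]\label{T:Exist}
  Equation~\eqref{E:fde} has a random field solution if and only if
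  \begin{equation}\label{E:Dalang}
    \rho>0\quad\text{and}\quad\ell<2\alpha.
  \end{equation}
\end{theorem}

\begin{proof}
  See Section~\ref{SS:Exist}.
\end{proof}

To describe the increments, put $m_{\theta,k}(0)=0$ and, for $r>0$,
\[
  m_{\theta,k}(r)\coloneqq
  \begin{cases}
    r^{2\theta}L(1/r)^k, & 0<\theta<1,\\
    r^2L(1/r)^{k+1},     & \theta=1,\\
    r^2,                 & \theta>1.
  \end{cases}
\]

\begin{theorem}[Two-sided variance bounds]\label{T:Incr}
  Assume~\eqref{E:Dalang}.
  \begin{enumerate}[\rm (i)]
    \item For $s,t\in[S,T]$ and $x\in\R^d$, we have
      $\E\big[|u(t,x)-u(s,x)|^2\big]\asymp m_{\rho,0}(|t-s|)$.
    \item For $t\in[S,T]$ and $x,y\in B(0,M)$, we have
      $\E\big[|u(t,x)-u(t,y)|^2\big]\asymp m_{\tilde\rho,\varepsilon}(|x-y|)$.
  \end{enumerate}
\end{theorem}

\begin{theorem}[Strong local nondeterminism]\label{T:SLND}
  Assume~\eqref{E:Dalang}. There is $C>0$ such that the following hold for every
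  $n\ge1$.
  \begin{enumerate}[\rm (i)]
    \item \emph{(In time)} For all $x\in\R^d$ and $t,t_1,\dots,t_n\in[S,T]$,
      \[
        \Var\big(u(t,x)\,\big|\,u(t_1,x),\dots,u(t_n,x)\big)
        \ge C\min_{1\le j\le n}|t-t_j|^{2\rho}.
      \]
    \item \emph{(In space)} For all $t\in[S,T]$ and $x,x_1,\dots,x_n\in B(0,M)$
      with $r\coloneqq\min_j|x-x_j|>0$,
      \[
        \Var\big(u(t,x)\,\big|\,u(t,x_1),\dots,u(t,x_n)\big)
        \ge C\,r^{2\tilde\rho}L(1/r)^{\varepsilon}\ge C\,r^{2\tilde\rho}.
      \]
  \end{enumerate}
\end{theorem}

\begin{proof}
  Theorems~\ref{T:Incr} and~\ref{T:SLND} are proved together in
  Section~\ref{SS:Final}.
\end{proof}

\begin{remark}\label{R:compare}
  The corresponding theorems in~\cite[Section~1.3]{CLX} assume $H\ge1/2$. Their
  temporal exponent equals our $\rho$, except when $\beta=2$ and $\gamma>1$, where
  it equals $\rho+1/2$. In that case $\alpha\rho/2>\alpha-\ell/2$, so the difference
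  affects neither $\tilde\rho$ nor condition~\eqref{E:Dalang}. Hence
  Theorems~\ref{T:Exist} and~\ref{T:SLND} contain the well-posedness and SLND
  theorems of~\cite{CLX} in full.

  They also settle two points left open there. Condition~\eqref{E:Dalang} is
  necessary when $\beta=2$ and $\gamma\in(0,1]$. The two-sided temporal bound holds
  when $\beta\in(0,1)\cup(1,2)$ and when $\beta=2$, $\gamma>1$, which is the
  conjecture in~\cite[Section~1.3]{CLX}. In the last case our bound is the stronger
  one, since $r^{2\rho}\gtrsim r^{2\rho+1}$ for $r\le T$.
\end{remark}

\begin{remark}\label{R:correct}
  Theorem~\ref{T:Incr} implies the variance bounds stated
  in~\cite[Section~1.3]{CLX}, except in two regimes, where it shows that the stated
  upper bound does not hold. Both occur for $\alpha=2$ and space-time white noise in
  dimension $d=3$, which we assume in the examples.
  \begin{enumerate}[(i)]
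    \item If $\beta<2$, $\gamma+H=1$ and $\tilde\rho\le1$, the spatial bound needs an
      extra logarithm. For $\beta=1$ and $\gamma=1/2$, the variance has order
      $|x-y|\,L(1/|x-y|)$ rather than $|x-y|$. The logarithm can also be seen
      directly in the kernel~\eqref{E:g}: here
      $g_\lambda(t)=I_t^{1/2}[e^{-\lambda t}]\ge(\pi t)^{-1/2}(1-e^{-\lambda t})/\lambda$,
      so $\int_0^1g_\lambda^2\gtrsim\lambda^{-2}\log\lambda$ for $\lambda\ge2$.
    \item If $\beta=2$ and $\gamma>1$, the temporal upper bound of~\cite{CLX} is
      $C|t-s|^2$. This holds exactly when $\rho>1$, which is not implied by the
      assumption $\ell<\alpha(\gamma+1/2)$ made there. For $\gamma=5/4$, the variance
      has order $|t-s|^{3/2}$.
  \end{enumerate}
\end{remark}

\subsection{Related work}

For $\gamma=0$, local nondeterminism for the heat and wave equations was obtained by
Lee and Xiao~\cite{LX} and Lee~\cite{Lee}, respectively. For $\gamma=0$ and
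$\beta<2$, Alessa, Alshehri, Majdoub and Mliki~\cite{AAMM} recently found the
solvability criterion for all $H\in(0,1)$ and general spatial spectral measures.
They also bound the spatial spectral density from both sides. That case of
Theorem~\ref{T:Exist} and of Proposition~\ref{P:marg}(ii) below is therefore known.

The closest approach to ours is that of Guo, Song, Wang and Xiao~\cite{GSWX}, who
consider a different spatial covariance. They write $u=U-V$, where $U$ has stationary
increments and a spectral density containing the factor $|P_\lambda(i\tau)|^{-2}$,
and $V$ is smoother. They prove SLND for $U$ when $\beta<2$, $\gamma+H<1$ and both
exponents are less than one. As noted in~\cite{CLX}, this does not give SLND for $u$,
because $U$ and $V$ are dependent. Theorem~\ref{T:Comp} below moves the symbol to the
line $\operatorname{Re}p=1$ and compares quadratic forms, so that conditional
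variances transfer to $u$. For heat and wave equations with white noise, two-sided
comparisons of variances with a resolvent energy appear in Foondun, Khoshnevisan and
Nualart~\cite[Section~3]{FKN}.

The individual tools are classical. Exponential damping is the usual
Laplace-transform device for evolution equations. The weighted norms are those of
H\"ormander~\cite[Section~10.1]{Hor}. The bound for truncation to a half-line is a
case of a result of Strichartz~\cite{Str}, and we prove it by the method of Hardy and
Littlewood~\cite{HL} and Stein~\cite{Stein}. The bump-function argument in
Lemma~\ref{L:stat}(i) is the standard one for stationary
fields~\cite{Pitt,CD,Xiao}, and is also used in~\cite[Section~7]{CLX}. Applying the
operator of the equation, as we do for the lower bound, has a precursor
in~\cite[Section~6.2]{CLX}, where the test function is a fractional derivative of a
bump.

\paragraph{Scope and limitations.}
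No result of~\cite{CLX} is used. We do not revisit its kernel asymptotics, explicit
constants or sample path corollaries, and we do not discuss SLND jointly in $(t,x)$.

\subsection*{Organization of the paper}
\addcontentsline{toc}{subsection}{Organization of the paper}

Section~\ref{S:Pre} records three properties of the symbol. Section~\ref{S:Comp}
compares $u$ with a stationary field. Section~\ref{S:Dalang} computes the marginals of
its spectral density and proves Theorem~\ref{T:Exist}. Section~\ref{S:SLND} proves
Theorems~\ref{T:Incr} and~\ref{T:SLND}. Appendix~\ref{A:Cut} proves the standard
cutoff estimates that we need.

\section{Some preliminaries---The symbol}\label{S:Pre}

The fundamental solution is determined by
$\widehat{G}(t,\xi)=g_{\lambda(\xi)}(t)$, where
\begin{equation}\label{E:g}
  g_\lambda(t)\coloneqq t^{\beta+\gamma-1}E_{\beta,\beta+\gamma}(-\lambda t^\beta)
  =\sum_{k=0}^\infty\frac{(-\lambda)^k\,t^{\beta k+\beta+\gamma-1}}
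  {\Gamma(\beta k+\beta+\gamma)},\qquad t>0;
\end{equation}
see~\cite[Theorem~2.8]{CGS}. We set $g_\lambda=0$ on $(-\infty,0]$. The only fact we
quote about the Mittag-Leffler function is that $E_{\beta,b}$ is bounded on
$(-\infty,0]$ for $0<\beta<2$ and $b\in\R$~\cite[Theorem~1.6]{Pod}.

For $F\in L^1(\R)$, let $\calP_\lambda F$ be the tempered distribution whose Fourier
transform is $P_\lambda(1+i\tau)\widehat F(\tau)$.

\begin{lemma}\label{L:symbol}
  Let $\lambda>0$ and $\omega\coloneqq\lambda^{1/\beta}$.
  \begin{enumerate}[\rm (i)]
    \item The function $e^{-t}g_\lambda(t)$ is integrable, and its Fourier transform
      is $1/P_\lambda(1+i\tau)$.
    \item \emph{(Causality)} If $F\in L^1(\R)$ vanishes on $(-\infty,0)$, then so does
      $\calP_\lambda F$.
    \item Uniformly in $\tau\in\R$ and $\lambda>0$,
      \[
        |(1+i\tau)^\beta+\lambda|\asymp
        \begin{cases}
          (\jb\tau+\omega)^\beta,                    & \beta<2,\\
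          (\jb\tau+\omega)\,(1+|\jb\tau-\omega|),    & \beta=2.
        \end{cases}
      \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Termwise integration of~\eqref{E:g} gives
  $\int_0^\infty e^{-pt}g_\lambda(t)\ud t=1/P_\lambda(p)$ for
  $\operatorname{Re}p>\omega$. The function $g_\lambda$ is locally integrable and grows
  at most polynomially. For $\beta<2$ this follows from the fact just quoted, and for
  $\beta=2$ from $g_\lambda=I_t^\gamma[\omega^{-1}\sin(\omega t)]$. The identity
  therefore extends analytically to $\operatorname{Re}p>0$. Take $p=1+i\tau$.

  (ii) For an integer $n>\beta+\gamma$, write
  $P_\lambda(p)=p^n\big(p^{-(n-\beta-\gamma)}+\lambda p^{-(n-\gamma)}\big)$. For $b>0$,
  the function $(1+i\tau)^{-b}$ is the Fourier transform of
  $e^{-t}t^{b-1}\one_{\{t>0\}}/\Gamma(b)$. So $\calP_\lambda$ is convolution with an
  integrable function supported in $[0,\infty)$, followed by $(1+\partial_t)^n$. Both
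  operations preserve support in $[0,\infty)$.

  (iii) The number $z=(1+i\tau)^\beta$ has $|\arg z|\le\beta\pi/2$. Projecting onto the
  bisector of $z$ and $\lambda$ gives $|z+\lambda|\ge\cos(\beta\pi/4)(|z|+\lambda)$,
  which settles the case $\beta<2$. For $\beta=2$, use
  $(1+i\tau)^2+\omega^2=(1+i(\tau+\omega))(1+i(\tau-\omega))$.
\end{proof}

For a weight $w$ on $\R$ and a tempered distribution $F$ whose Fourier transform is a
continuous function of polynomial growth, put
\[
  \|F\|_w^2\coloneqq\int_\R|\widehat F(\tau)|^2w(\tau)\ud\tau\in[0,\infty].
\]
We use three weights:
\[
  \Lambda(\tau)\coloneqq|\tau|^{1-2H},\qquad
  h(\tau)\coloneqq\jb\tau^{1-2H},\qquad
  w_\lambda(\tau)\coloneqq\frac{h(\tau)}{|P_\lambda(1+i\tau)|^2}.
\]
By definition,
\begin{equation}\label{E:iso}
  \|\calP_\lambda F\|_{w_\lambda}=\|F\|_h\qquad\text{for }F\in L^1(\R).
\end{equation}
Each of the functions $\jb\tau$, $\jb\tau+\omega$ and $1+|\jb\tau-\omega|$ is at least
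$1$ and is $1$-Lipschitz in $\tau$. Each therefore changes by a factor between
$\jb\sigma^{-1}$ and $\jb\sigma$ when $\tau$ is shifted by $\sigma$. By
Lemma~\ref{L:symbol}(iii), there is a constant $K$, \emph{independent of $\lambda$},
such that both $w=h$ and $w=w_\lambda$ satisfy
\begin{equation}\label{E:temp}
  w(\tau+\sigma)\le K\jb\sigma^Kw(\tau)\qquad\text{for all }\tau,\sigma\in\R.
\end{equation}

\section{Comparison with a stationary field}\label{S:Comp}

This section contains the central step of the paper.

\subsection*{Main result}

\begin{theorem}\label{T:Comp}
  Let $f(\tau,\xi)\coloneqq|\xi|^{\ell-d}w_{\lambda(\xi)}(\tau)$. Uniformly over
  $n\ge1$, $a_j\in\R$ and $(t_j,x_j)\in[S,T]\times\R^d$,
  \begin{equation}\label{E:comp}
    \Big\|\sum_{j=1}^na_j\phi_{t_j,x_j}\Big\|_{\calH}^2\asymp
    \int_\R\int_{\R^d}\Big|\sum_{j=1}^na_je^{i(\tau t_j+\xi\cdot x_j)}\Big|^2
    f(\tau,\xi)\ud\xi\ud\tau.
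  \end{equation}
  In particular, the two sides are finite or infinite together.
\end{theorem}

When the solution exists, the left side is $\Var\big(\sum_ja_ju(t_j,x_j)\big)$, and the
right side is the same variance for the stationary field with spectral density $f$.

Write $\one_-$ for the indicator function of $(-\infty,0]$. We need three standard
facts about cutoffs. They do not involve the equation, and they are proved in
Appendix~\ref{A:Cut}.

\begin{lemma}\label{L:cut}
  \begin{enumerate}[\rm (i)]
    \item If $w$ satisfies~\eqref{E:temp} and $\chi\in C_c^\infty(\R)$, then
      $\|\chi F\|_w\le C\|F\|_w$, where $C$ depends only on $K$ and $\chi$.
    \item If $F\in L^1(\R)$ is supported in $[-T,0]$, then
      $\|F\|_\Lambda\asymp\|F\|_h$.
    \item If $F\in L^1(\R)$, then $\|\one_-F\|_h\lesssim\|F\|_h$.
  \end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{T:Comp}}

\noindent\textbf{Step 1 (One spatial frequency).}
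Fix $\xi\ne0$, and let $\lambda=\lambda(\xi)$ and
$\mu=\sum_ja_je^{-i\xi\cdot x_j}\delta_{-t_j}$. This measure is supported in $[-T,-S]$.
After the time reversal $s\mapsto-s$, the spatial Fourier transform of
$\sum_ja_j\phi_{t_j,x_j}$ at $\xi$ is
\[
  \one_-(s)\sum_ja_je^{-i\xi\cdot x_j}g_\lambda(s+t_j)=\one_-(s)\,(g_\lambda*\mu)(s).
\]
It suffices to prove, uniformly in $\lambda$ and $\mu$, that
\begin{equation}\label{E:1d}
  \|\one_-\,(g_\lambda*\mu)\|_\Lambda\asymp\|\mu\|_{w_\lambda}.
\end{equation}
Indeed, $\widehat\mu(\tau)=\sum_ja_je^{i(\tau t_j-\xi\cdot x_j)}$, the weight $\Lambda$
is even, and $f$ is even in $\xi$. So~\eqref{E:comp} follows by squaring~\eqref{E:1d}
and integrating against $|\xi|^{\ell-d}\ud\xi$.

\medskip\noindent\textbf{Step 2 (Damping).}
Set
\[
  \tilde\mu\coloneqq e^{-s}\mu,\qquad
  F\coloneqq e^{-s}(g_\lambda*\mu)=(e^{-s}g_\lambda)*\tilde\mu.
\]
By Lemma~\ref{L:symbol}(i), $F\in L^1(\R)$ and $\calP_\lambda F=\tilde\mu$. Both
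$\one_-F$ and $\mu$ are supported in $[-T,0]$, and near this interval $e^{s}$ and
$e^{-s}$ agree with fixed functions in $C_c^\infty(\R)$. Parts (i) and (ii) of
Lemma~\ref{L:cut} thus give
\[
  \|\one_-\,(g_\lambda*\mu)\|_\Lambda\asymp\|\one_-F\|_h,\qquad
  \|\mu\|_{w_\lambda}\asymp\|\tilde\mu\|_{w_\lambda}.
\]
It remains to show that $\|\one_-F\|_h\asymp\|\tilde\mu\|_{w_\lambda}$.

\medskip\noindent\textbf{Step 3 (Upper bound).}
By Lemma~\ref{L:cut}(iii) and~\eqref{E:iso},
\[
  \|\one_-F\|_h\lesssim\|F\|_h=\|\tilde\mu\|_{w_\lambda}.
\]

\noindent\textbf{Step 4 (Lower bound).}
The function $F-\one_-F$ vanishes on $(-\infty,0)$. By causality,
$\calP_\lambda(\one_-F)=\calP_\lambda F=\tilde\mu$ on $(-\infty,0)$. Fix
$\chi\in C_c^\infty((-\infty,0))$ with $\chi=1$ on $[-T,-S]$. Then
\[
  \tilde\mu=\chi\,\calP_\lambda(\one_-F).
\]
By Lemma~\ref{L:cut}(i) and~\eqref{E:iso},
\[
  \|\tilde\mu\|_{w_\lambda}\lesssim\|\calP_\lambda(\one_-F)\|_{w_\lambda}=\|\one_-F\|_h.
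\]
All constants are uniform in $\lambda$ because $K$ in~\eqref{E:temp} is. This
proves~\eqref{E:1d}. \qed

\section{Solvability---The two marginal densities}\label{S:Dalang}

To apply Theorem~\ref{T:Comp} with one variable fixed, we need the marginals
\[
  f_1(\tau)\coloneqq\int_{\R^d}f(\tau,\xi)\ud\xi,\qquad
  f_2(\xi)\coloneqq\int_\R f(\tau,\xi)\ud\tau.
\]

\subsection*{Main result}

\begin{proposition}\label{P:marg}
  \begin{enumerate}[\rm (i)]
    \item If $\ell\ge2\alpha$, then $f_1\equiv\infty$. If $\ell<2\alpha$, then
      $f_1(\tau)\asymp\jb\tau^{-1-2\rho}$.
    \item If~\eqref{E:Dalang} holds, then
      $f_2(\xi)\asymp|\xi|^{\ell-d}\jb\xi^{-\ell-2\tilde\rho}L(|\xi|)^\varepsilon$.
  \end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{P:marg}}

Put $v=\jb\tau\ge1$, $\omega=\lambda(\xi)^{1/\beta}$, $\kappa=\gamma+H$ and
$q=\ell\beta/\alpha$. In this notation,
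\begin{equation}\label{E:q}
  q+2\rho=
  \begin{cases}
    2\beta+2\kappa-2, & \beta<2,\\
    2\kappa+1,        & \beta=2.
  \end{cases}
\end{equation}
By Lemma~\ref{L:symbol}(iii), $w_\lambda\asymp A$ if $\beta<2$, and
$w_\lambda\asymp A+B$ if $\beta=2$, where
\[
  A\coloneqq\frac{v^{1-2\kappa}}{(v+\omega)^{2\beta}},\qquad
  B\coloneqq\frac{v^{-1-2\kappa}}{(1+|v-\omega|)^2}\,\one_{\{v/2\le\omega\le2v\}}.
\]
To check the case $\beta=2$, note that $1+|v-\omega|\asymp v+\omega$ outside the region
$v/2\le\omega\le2v$. Inside it, $v+\omega\asymp v$ and $A\lesssim B$. The term $B$ is
concentrated along the wave frequencies $|\tau|=\omega$, and it accounts for the jump
of $\rho$ at $\beta=2$.

\medskip\noindent(i) In polar coordinates, $f_1(\tau)$ is a constant multiple of
$\int_0^\infty w_\lambda(\tau)\,\omega^{q-1}\ud\omega$. We have
\[
  \int_0^\infty A\,\omega^{q-1}\ud\omega
  =v^{q+1-2\kappa-2\beta}\int_0^\infty\frac{y^{q-1}}{(1+y)^{2\beta}}\ud y,\qquad
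  \int_0^\infty B\,\omega^{q-1}\ud\omega\asymp v^{q-2-2\kappa}.
\]
The $y$-integral is finite exactly when $q<2\beta$, that is, when $\ell<2\alpha$. In
that case the second expression dominates the first if $\beta=2$. Now
use~\eqref{E:q}.

\medskip\noindent(ii) We have $\beta+\kappa>1$. This is clear for $\beta=2$, and it
follows from $\rho>0$ and~\eqref{E:q} for $\beta<2$. If $\omega\le1$, then
$w_\lambda\asymp v^{1-2\kappa-2\beta}$, so $\int_\R w_\lambda\ud\tau\asymp1$. If
$\omega\ge1$, splitting at $v=\omega$ gives
\[
  \int_1^\infty A\ud v\asymp
  \omega^{-2\beta}\int_1^\omega v^{1-2\kappa}\ud v+\omega^{2-2\kappa-2\beta}\asymp
  \begin{cases}
    \omega^{-2\beta}+\omega^{2-2\kappa-2\beta}, & \kappa\ne1,\\
    \omega^{-2\beta}L(\omega),                  & \kappa=1,
  \end{cases}
\]
while $\int_1^\infty B\ud v\asymp\omega^{-1-2\kappa}$. For $\beta=2$, the last quantity
dominates $\omega^{2-2\kappa-2\beta}$, and also $\omega^{-2\beta}L(\omega)$ if
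$\kappa=1$. By~\eqref{E:q}, in every case
\[
  \int_\R w_\lambda(\tau)\ud\tau\asymp
  \big(\omega^{-2\beta}+\omega^{-q-2\rho}\big)L(\omega)^\varepsilon\asymp
  \big(|\xi|^{-2\alpha}+|\xi|^{-\ell-2\alpha\rho/\beta}\big)L(|\xi|)^\varepsilon
\]
for $\omega\ge1$. The claim follows from the definition of $\tilde\rho$. \qed

\subsection{Proof of Theorem~\ref{T:Exist}}\label{SS:Exist}

Given $t>0$, choose $S<t<T$. Theorem~\ref{T:Comp} with $n=1$ gives
$\|\phi_{t,x}\|_{\calH}^2\asymp\int_\R f_1(\tau)\ud\tau$. By
Proposition~\ref{P:marg}(i), this is finite if and only if $\ell<2\alpha$ and
$\rho>0$. \qed

\section{Strong local nondeterminism and moment bounds for increments}\label{S:SLND}

The two marginals have the same form, so one lemma on stationary fields treats both
time and space.

\subsection*{Main result}

\begin{lemma}\label{L:stat}
  Let $N\ge1$, $0<b<2N$, $\theta>0$, $k\in\{0,1\}$ and $R>0$. Put
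  \[
    \varphi(\zeta)\coloneqq|\zeta|^{b-N}\jb\zeta^{-b-2\theta}L(|\zeta|)^k,
    \qquad\zeta\in\R^N.
  \]
  The following hold for $0<r\le R$, with constants depending only on
  $N,b,\theta,k,R$.
  \begin{enumerate}[\rm (i)]
    \item If $a_1,\dots,a_n\in\R$ and $|z_1|,\dots,|z_n|\ge r$, then
      \[
        \Theta\coloneqq\int_{\R^N}\Big|1-\sum_{j=1}^na_je^{i\zeta\cdot z_j}\Big|^2
        \varphi(\zeta)\ud\zeta\gtrsim r^{2\theta}L(1/r)^k.
      \]
    \item If $|z|=r$, then
      $\int_{\R^N}|1-e^{i\zeta\cdot z}|^2\varphi(\zeta)\ud\zeta\asymp m_{\theta,k}(r)$.
  \end{enumerate}
\end{lemma}

\subsection{Proof of Lemma~\ref{L:stat}}

We use twice that $L(xy)\le L(x)+L(y)\le2L(x)L(y)$ for $x,y>0$.

\medskip\noindent(i) Fix a smooth function $\psi$ supported in the open unit ball, with
$\psi(0)=1$. Since $\psi(z_j/r)=0$, Fourier inversion gives
\[
  (2\pi)^N=\int_{\R^N}\Big(1-\sum_ja_je^{i\zeta\cdot z_j}\Big)\,
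  r^N\widehat\psi(r\zeta)\ud\zeta.
\]
By the Cauchy--Schwarz inequality and the substitution $\eta=r\zeta$,
\[
  (2\pi)^{2N}\le\Theta\,r^N\int_{\R^N}\frac{|\widehat\psi(\eta)|^2}{\varphi(\eta/r)}\ud\eta
  \le\frac{2\,\Theta}{r^{2\theta}L(1/r)^k}
  \int_{\R^N}|\widehat\psi(\eta)|^2\,|\eta|^{N-b}(R+|\eta|)^{b+2\theta}
  L(1/|\eta|)^k\ud\eta.
\]
The last integral is finite, because $N-b>-N$ and $\widehat\psi$ decays rapidly.

\medskip\noindent(ii) For $|\zeta|\le1/r$ we have
$|1-e^{i\zeta\cdot z}|^2\asymp(\zeta\cdot z)^2$, and the spherical average of
$(\zeta\cdot z)^2$ is $|\zeta|^2r^2/N$. The contribution of this region is thus
comparable to
\[
  r^2\int_0^{1/r}y^{b+1}(1+y)^{-b-2\theta}L(y)^k\ud y\asymp m_{\theta,k}(r),
\]
since the integrand is comparable to $y^{1-2\theta}L(y)^k$ for $y\ge1$. The region
$|\zeta|>1/r$ contributes at most a constant times
\[
  \int_{1/r}^\infty y^{-1-2\theta}L(y)^k\ud y
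  =r^{2\theta}\int_1^\infty y^{-1-2\theta}L(y/r)^k\ud y
  \lesssim r^{2\theta}L(1/r)^k\lesssim m_{\theta,k}(r).
\]
Adding the two contributions proves (ii). \qed

\subsection{Proof of Theorems~\ref{T:Incr} and~\ref{T:SLND}}\label{SS:Final}

By Theorem~\ref{T:Comp}, for all real $a_1,\dots,a_n$,
\begin{align*}
  \E\Big[\Big(u(t,x)-\sum_ja_ju(t_j,x)\Big)^2\Big]
  &\asymp\int_\R\Big|1-\sum_ja_je^{i\tau(t_j-t)}\Big|^2f_1(\tau)\ud\tau,\\
  \E\Big[\Big(u(t,x)-\sum_ja_ju(t,x_j)\Big)^2\Big]
  &\asymp\int_{\R^d}\Big|1-\sum_ja_je^{i\xi\cdot(x_j-x)}\Big|^2f_2(\xi)\ud\xi.
\end{align*}
By Proposition~\ref{P:marg}, Lemma~\ref{L:stat} applies to these integrals with
\[
  (N,b,\theta,k,R)=(1,1,\rho,0,T)\quad\text{and}\quad
  (N,b,\theta,k,R)=(d,\ell,\tilde\rho,\varepsilon,2M),
\]
respectively. Taking $n=1$ and $a_1=1$, part (ii) of the lemma gives
Theorem~\ref{T:Incr}. Since $u$ is centered and Gaussian, the conditional variances in
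Theorem~\ref{T:SLND} are the infima of the two left sides over $a_1,\dots,a_n$. Part (i)
of the lemma, with $r=\min_j|t-t_j|$ or $r=\min_j|x-x_j|$, gives
Theorem~\ref{T:SLND}; there is nothing to prove if $r=0$. \qed

\appendix
\section{Appendix: Cutoffs in weighted norms}\label{A:Cut}

We prove Lemma~\ref{L:cut}, which is used only in Section~\ref{S:Comp}. Part (iii)
enters only the upper bound there. For $H=1/2$, parts (ii) and (iii) are immediate.

\begin{proof}[Proof of part (i)]
  By $\widehat{\chi F}=(2\pi)^{-1}\widehat\chi*\widehat F$ and~\eqref{E:temp},
  \[
    w^{1/2}\,|\widehat{\chi F}|\le\frac{K^{1/2}}{2\pi}
    \big(\jb\cdot^{K/2}|\widehat\chi|\big)*\big(w^{1/2}|\widehat F|\big).
  \]
  The first convolution factor is integrable, so Young's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of part (ii)]
  The weights $\Lambda$ and $h$ are comparable for $|\tau|\ge1$ and integrable on
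  $[-1,1]$. So it suffices to show that
  $\sup_{|\tau|\le1}|\widehat F(\tau)|\lesssim\|F\|_w$ for both $w=\Lambda$ and $w=h$.
  Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-T,0]$. Then $F=\chi F$, and the
  Cauchy--Schwarz inequality gives
  \[
    (2\pi)^2|\widehat F(\tau)|^2\le\|F\|_w^2
    \int_\R\frac{|\widehat\chi(\tau-\sigma)|^2}{w(\sigma)}\ud\sigma.
  \]
  The integral is bounded for $|\tau|\le1$, because $1/w$ is locally integrable and
  grows at most polynomially.
\end{proof}

\begin{proof}[Proof of part (iii)]
  We may assume that $\widehat F$ decays rapidly. Indeed, convolution with a Gaussian
  approximate identity does not increase $\|F\|_h$ and converges in $L^1$, so the
  general case follows from Fatou's lemma.

  On the Fourier side, multiplication by $\one_-$ is the orthogonal projection
  \[
    \Pi\Phi(\tau)=\frac12\Phi(\tau)+\frac{i}{2\pi}\,\mathrm{p.v.}\!\int_\R
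    \frac{\Phi(\sigma)}{\tau-\sigma}\ud\sigma
  \]
  of $L^2(\R)$. Let $\theta=1/2-H\in(-1/2,1/2)$ and $\Phi=\jb\cdot^\theta\widehat F$, so
  that $\|\Phi\|_{L^2}=\|F\|_h$. Then, almost everywhere,
  \[
    \jb\tau^\theta\,\widehat{\one_-F}(\tau)
    =\Pi\Phi(\tau)+\frac{i}{2\pi}\int_\R J(\tau,\sigma)\Phi(\sigma)\ud\sigma,\qquad
    J(\tau,\sigma)\coloneqq\frac{(\jb\tau/\jb\sigma)^\theta-1}{\tau-\sigma}.
  \]
  It remains to see that the kernel $J$ is bounded on $L^2(\R)$. Use
  $|\tau-\sigma|\ge|\jb\tau-\jb\sigma|$ and substitute $y=\jb\sigma/\jb\tau$ or
  $y=\jb\tau/\jb\sigma$. This yields
  \[
    \int_\R|J(\tau,\sigma)|\jb\sigma^{-1/2}\ud\sigma\le2c_{-\theta}\jb\tau^{-1/2},\qquad
    \int_\R|J(\tau,\sigma)|\jb\tau^{-1/2}\ud\tau\le2c_{\theta}\jb\sigma^{-1/2},
  \]
  where
  \[
    c_{\pm\theta}\coloneqq\int_0^\infty\frac{|y^{\pm\theta}-1|}{|y-1|}\,y^{-1/2}\ud y
  \]
  is finite because $|\theta|<1/2$. Schur's test completes the proof.
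\end{proof}

\end{document}
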